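\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dia}{\lozenge}
\newcommand{\bBox}{\blacksquare}
\newcommand{\bDia}{\blacklozenge}
\newcommand{\seq}{\Rightarrow}
\newcommand{\HH}{\mathsf H}
\newcommand{\IKt}{\mathsf{IKt}2}
\newcommand{\Kt}{\mathsf{Kt}2}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\tr}{\mathbf t}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\NN}{{}^*\omega}

\title[Second-order modal logic and the backward modalities]{Second-order (intuitionistic) modal logic,\\ with and without the backward modalities}
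\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Das, Marin and Padhiar proved completeness and cut-admissibility for second-order tense logic, and asked what happens when the backward modalities are removed. We extend their theorems to arbitrary families of modalities, with or without native positive connectives, over both intuitionistic and classical bases. Cut-free completeness holds for every geometric class of frames. With native connectives, every Horn class also has an explicit axiomatisation.

The forward results cannot be obtained by restricting the tense ones. We show that second-order tense logic is not conservative over second-order modal logic with the Barcan scheme, and that no set of axioms of bounded modal depth closes the gap. We also decide conservativity throughout the modal cube. It holds intuitionistically exactly for the symmetric logics, and classically exactly for the symmetric or Euclidean ones.
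\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
\emph{Second-order} modal logic has quantifiers over propositions, which may be instantiated by arbitrary formulas. Becker, Das, Marin and Padhiar \cite{BDMP} studied its \emph{tense} version, where the box $\Box$ has a backward companion $\bBox$. For their intuitionistic logic $\IKt$ and their classical logic $\Kt$, they proved that a Hilbert system, a Henkin semantics and a cut-free labelled calculus agree.

That theorem concerns the class of all frames, and it relies on $\bBox$. The backward box is used to define $\Dia$ and to derive the Barcan scheme $\forall X\Box A\to\Box\forall XA$. It may also enter a cut-free proof of a $\bBox$-free formula through the instantiation of a quantifier. For these reasons the forward logic is left open in \cite[Section~8.2]{BDMP}, with a suggested answer in the classical case.

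There are two questions here. Does the forward logic have completeness and cut-admissibility theorems of its own? If so, is it the $\bBox$-free fragment of the tense logic? We answer the first positively and the second negatively.

\subsection{Contributions}
Our results cover both the intuitionistic and the classical base.
\begin{enumerate}[(i)]
\item The labelled calculus is strongly complete without cut for any countable family of modalities and any geometric frame conditions. This holds with or without native $\bot,\land,\lor,\exists,\Dia$ (Main Theorem~\ref{main:cut}).
\item With native connectives, every Horn class of frames has a strongly complete Hilbert system, whose frame axioms are explicit and quantifier-free. The language with only $\to,\Box,\forall$ is axiomatised by normality and the Barcan scheme (Main Theorem~\ref{main:ax}).
\item For each $d$, some $\bBox$-free theorem of $\IKt$ has no forward proof, even classically and even from all sentences of modal depth at most $d$ that are valid under full powerset semantics (Main Theorem~\ref{main:depth}).
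\item For each of the fifteen frame classes of the modal cube, we determine whether adding the backward modalities is conservative (Main Theorem~\ref{main:cube}).
\end{enumerate}
The main theorems of \cite{BDMP} are the instances of (i) and (ii) with two mutually converse boxes and no further conditions. As there, we obtain them from a cycle of implications, between a Hilbert system $\HH$, validity, and a labelled calculus $\ell$:
\[
\HH\vdash A\ \overset{\S\ref{sec:models}}{\Longrightarrow}\ {\vDash A}\ \overset{\S\ref{sec:sat}}{\Longrightarrow}\ \ell\setminus\mathsf{cut}\vdash A\ \Longrightarrow\ \ell\vdash A\ \overset{\S\ref{sec:sim}}{\Longrightarrow}\ \HH\vdash A .
\]

\subsection{Related works}
The closest work is \cite{BDMP}. We follow it in using Sch\"utte's semivaluations \cite{Sch} and the possible values of Takahashi and Prawitz \cite{Tak,Pra}. Our saturation works directly with single-succedent sequents, in the manner of Hermant \cite{Her}.

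Geometric rules and the reading of trees as formulas come from Simpson \cite{Sim}; see also Negri \cite{Neg}. Without quantifiers, axiomatisations of path conditions are due to Simpson and, for several modalities with converses, to Lyon \cite{Lyo}. Over the classical base, Ding and Li \cite{DL} proved strong Henkin completeness for every normal second-order logic containing the Barcan scheme. So the classical case of (ii) without frame conditions is already known.

Tense extensions of certain Kripke-incomplete propositional logics are known to be non-conservative; see Holliday and Litak \cite{HL}, who build on an example of van Benthem. Our examples share with theirs a L\"ob-style induction. However, they apply to the minimal logic, where conservativity does hold in the absence of quantifiers.

\subsection{Structure of the paper}
Sections~\ref{sec:syntax}--\ref{sec:calc} introduce the axiomatisations, models and calculi. Section~\ref{sec:sat} proves cut-free completeness, and Section~\ref{sec:sim} translates labelled proofs into axiomatic ones. Section~\ref{sec:cons} treats conservativity, and Section~\ref{sec:concl} records what remains open.

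\section{Second-order extensions of modal logic}\label{sec:syntax}

\subsection{Syntax}
Fix a nonempty countable set of indices $i,j,\dots$ and a countably infinite set of variables. The \textbf{negative language} is given by
\[
A,B\ ::=\ X\mid A\to B\mid\Box_iA\mid\forall XA .
\]
The \textbf{extended language} also has $\bot$, $A\land B$, $A\lor B$, $\Dia_iA$ and $\exists XA$. In the negative language we abbreviate $\bot:=\forall XX$ and $A\land B:=\forall X((A\to B\to X)\to X)$, with $X$ fresh. In both languages $\lnot A:=A\to\bot$ and $\top:=\lnot\bot$.

Formulas are taken up to renaming of bound variables. Free variables play the role of the propositional symbols of \cite{BDMP}, and a \textbf{sentence} has none. The \textbf{depth} of a formula is the greatest nesting of modalities in it.

\subsection{Frame conditions}
An \textbf{atom} is an expression $xR_iy$. A \textbf{geometric theory} $T$ is a set of clauses
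\begin{equation}\label{eq:geo}
\forall\vec x\,\Big(\varphi(\vec x)\to\bigvee_{k<m}\exists\vec y_k\,\psi_k(\vec x,\vec y_k)\Big),
\end{equation}
where $m\ge0$ and $\varphi,\psi_k$ are finite, possibly empty, conjunctions of atoms. A clause is \textbf{Horn} if its conclusion is a single atom. For example, the Horn clause $\forall x\forall y\,xR_iy$ makes $\Box_i$ a global modality.

A \textbf{tree} $\tr$ is a finite rooted tree whose edges are atoms $vR_iw$, directed away from the root. If $T$ is Horn, $\Cl(\tr)$ denotes the least set of atoms on the nodes of $\tr$ that contains the edges and satisfies $T$. A \textbf{tree clause} is a Horn clause $\tr\to xR_jy$, where $x,y$ are nodes of $\tr$. A \textbf{chain clause} is the special case
\[
x_0R_{i_1}x_1\land\dots\land x_{n-1}R_{i_n}x_n\to x_0R_jx_n\qquad(n\ge0).
\]

A \textbf{forward} language has one index, with symbols $\Box,\Dia,R$. A \textbf{tense} language has a second index, with symbols $\bBox,\bDia,R^-$. It always comes with the \textbf{converse clauses} $xRy\to yR^-x$ and $xR^-y\to yRx$.

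\begin{definition}[Trees as formulas]\label{def:tree}
Let $\Sigma$ be a finite set of expressions $v:A$, with $v$ a node of $\tr$. By recursion from the leaves, put
\[
L(v):=\bigwedge_{v:A\in\Sigma}A\ \land\bigwedge_{vR_iu\in\tr}\Dia_iL(u).
\]
Let $v_0R_{i_1}v_1\cdots R_{i_n}v_n=w$ be the path from the root to $w$. For $k<n$ let $L_k$ be $L(v_k)$ without the conjunct for $v_{k+1}$, and let $L_n:=L(w)$. Define
\[
[\tr;\Sigma\seq w:C]\ :=\ L_0\to\Box_{i_1}(L_1\to\cdots\Box_{i_n}(L_n\to C)\cdots).
\]
The \textbf{pair} of a tree clause $\tr\to xR_jy$ consists of the two formulas
\[
[\tr;\,x:\Box_jX\seq y:X]\qquad\text{and}\qquad[\tr;\,y:X\seq x:\Dia_jX].
\]
\end{definition}

Up to trivial equivalence, the pair of transitivity is $\Box X\to\Box\Box X$ and $\Dia\Dia X\to\Dia X$. The pairs of the converse clauses are the adjunction axioms
\begin{equation}\label{eq:adj}
\Dia\bBox X\to X,\qquad X\to\Box\bDia X,\qquad\bDia\Box X\to X,\qquad X\to\bBox\Dia X .
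\end{equation}

\subsection{Axiomatisations}
The \textbf{base system} contains second-order intuitionistic propositional logic for the connectives of the language. In particular it has modus ponens, generalisation and full comprehension $\forall XA\to A[C/X]$. For each box it also has necessitation, distribution $\Box(A\to B)\to\Box A\to\Box B$, and the Barcan scheme. The \textbf{diamond axioms} are, for each index,
\[
\begin{array}{ll@{\qquad}ll}
(\mathsf D)&\Box(A\to B)\to\Dia A\to\Dia B&(\mathsf N_\bot)&\Dia\bot\to\bot\\
(\mathsf I)&(\Dia A\to\Box B)\to\Box(A\to B)&(\mathsf N_\lor)&\Dia(A\lor B)\to\Dia A\lor\Dia B\\
&&(\mathsf N_\exists)&\Dia\exists XA\to\exists X\Dia A .
\end{array}
\]

\begin{definition}[Hilbert systems]\label{def:H}
Let $\Lambda$ be any set of sentences. In each of the following settings, $\HH(T,\Lambda)$ extends the base system by $\Lambda$ and by the axioms indicated.
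\begin{enumerate}[(a)]
\item \emph{Extended language, $T$ any Horn theory.} Add the diamond axioms. If $T$ consists of tree clauses, add their pairs. Otherwise add the pairs of all clauses $\tr\to\alpha$ with $\alpha\in\Cl(\tr)$.
\item \emph{Negative language, $T$ a possibly empty set of chain clauses.} For each clause add $\Box_jX\to\Box_{i_1}\cdots\Box_{i_n}X$.
\item \emph{Negative tense language, $T$ the converse clauses.} Put $\Dia A:=\forall X(\Box(A\to\bBox X)\to X)$, define $\bDia$ symmetrically, and add $(\mathsf D)$ and \eqref{eq:adj}.
\end{enumerate}
The \textbf{classical} version of each system also has $\lnot\lnot A\to A$.
\end{definition}

For $\Lambda=\varnothing$, setting (c) gives $\IKt$ and $\Kt$. We use two facts about it from \cite[Section~2]{BDMP}. First, the Barcan scheme, $(\mathsf I)$ and $(\mathsf N_\bot)$ follow from the other axioms. Second, $(\mathsf D)$, $\Dia\bBox X\to X$ and $\bDia\Box X\to X$ follow from the base system alone.

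\section{Model theory: predicate structures}\label{sec:models}

We let the domains of the predicate structures of \cite{BDMP} grow. This is necessary for native disjunction, since constant domains validate $\forall X(A\lor B)\to A\lor\forall XB$ when $X$ is not free in $A$.

\begin{definition}[Models]
A \textbf{structure} has a poset $\Omega$ of \textbf{states}. Each state $a$ has a nonempty set $W_a$ of \textbf{worlds} and relations $R_i^a$ on $W_a$, all increasing with $a$. A \textbf{predicate} is an increasing family $V=(V^a)_{a\in\Omega}$ with $V^a\subseteq W_a$. Each state also has a nonempty set $\D_a$ of \textbf{admissible} predicates, increasing with $a$.

For $v\in W_a$ and sentences with parameters from $\D_a$, define:
\begin{itemize}
\item $a,v\vDash V$ if $v\in V^a$;
\item $a,v\vDash A\to B$ if $b,v\vDash A$ implies $b,v\vDash B$, for all $b\ge a$;
\item $a,v\vDash\Box_iA$ if $b,w\vDash A$ whenever $b\ge a$ and $vR_i^bw$;
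\item $a,v\vDash\forall XA$ if $b,v\vDash A[V/X]$ whenever $b\ge a$ and $V\in\D_b$;
\item $a,v\vDash\Dia_iA$ if $a,w\vDash A$ for some $w$ with $vR_i^aw$;
\item $a,v\vDash\exists XA$ if $a,v\vDash A[V/X]$ for some $V\in\D_a$.
\end{itemize}
Native $\bot,\land,\lor$ are evaluated at $(a,v)$ by their truth tables.

The structure is a \textbf{model} for a language if, for every $a$ and every sentence $A$ of that language with parameters from $\D_a$, some $V\in\D_a$ satisfies
\begin{equation}\label{eq:comp}
V^b=\{v\in W_b\mid b,v\vDash A\}\qquad\text{for all }b\ge a .
\end{equation}
It is a \textbf{$(T,\Lambda)$-model} if each frame $(W_a,(R^a_i)_i)$ satisfies $T$ and each sentence of $\Lambda$ holds everywhere. We omit $\Lambda$ when it is empty.
\end{definition}

Truth persists to later states, by induction on formulas. A model is \textbf{constant} if $W_a$ and $\D_a$ do not depend on $a$, and $V$ can be chosen to satisfy \eqref{eq:comp} at all states. It is \textbf{classical} if it has one state. It is \textbf{standard} if it is classical and every set of worlds is admissible. Over the classical base we consider only classical models.

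Write $\Theta\vDash A$ if, in every $(T,\Lambda)$-model, $A$ holds at each state, world and admissible assignment at which all of $\Theta$ holds.

\begin{maintheorem}[Soundness and strong completeness]\label{main:ax}
In each setting of Definition~\ref{def:H}, over either base, $\Theta\vDash A$ if and only if $\HH(T,\Lambda)$ proves $B_1\to\dots\to B_n\to A$ for some $B_1,\dots,B_n\in\Theta$. In settings \textup{(b)} and \textup{(c)}, constant models suffice.
\end{maintheorem}

In setting (c), the constant models are the predicate models of \cite{BDMP}, which are shown there to be special birelational models. We prove completeness in Section~\ref{sec:sim}, and soundness now.

\begin{proposition}[Soundness]\label{prop:sound}
Every theorem of $\HH(T,\Lambda)$ is valid in every $(T,\Lambda)$-model.
\end{proposition}
\begin{proof}
Truth at $a$ depends only on states $b\ge a$, so \eqref{eq:comp} validates the instantiation of quantifiers by formulas. In particular, a world satisfying $\forall XX$ satisfies every formula. Hence $\lnot\lnot A\to A$ holds in classical models of either language. The Barcan scheme and $(\mathsf N_\exists)$ hold because $\D_a$ does not depend on the world and the relations increase. The remaining base and diamond axioms, the chain axioms and the rules are immediate.

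Consider a pair in setting (a). Unwinding the antecedents and boxes of $[\tr;\Sigma\seq w:C]$ leads to a state $b$ and a homomorphism from $\tr$ to the frame at $b$ that makes $\Sigma$ true. This frame satisfies the clause, so the image of $xR_jy$ holds in it. For both members of the pair, this gives $C$ at the image of $w$.

In setting (c), by symmetry it remains to check $X\to\bBox\Dia X$. Suppose that $a,v\vDash X$, $a\le b$ and $uR^bv$. If $c\ge b$ and $c,u\vDash\Box(X\to\bBox V)$, then $c,v\vDash\bBox V$, and so $c,u\vDash V$. Thus $b,u\vDash\Dia X$.
\end{proof}

\begin{remark}[The Horn hypothesis]
The frame axioms in (a) are quantifier-free. This cannot be achieved for all geometric theories, even classically. Let $T$ be $\forall x\exists y(xRy\land yRy)$, the condition studied by Hughes \cite{Hug}. All $T$-models validate $\Dia\forall X(\Box X\to X)$, and the standard model on $(\omega,<)$ refutes it. Yet that model validates every quantifier-free formula valid in all $T$-models. Indeed, a quantifier-free refutation lifts to the ultrafilter extension of $(\omega,<)$, where every point sees a reflexive nonprincipal ultrafilter.
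\end{remark}

\section{Proof theory: labelled systems}\label{sec:calc}

Fix a countably infinite set of labels. A \textbf{sequent} $\Gamma\seq\Delta$ consists of a set $\Gamma$ of atoms and labelled formulas $v:A$, and a set $\Delta$ of labelled formulas. Over the intuitionistic base, $\Delta$ is a singleton. Put $\Delta^\circ:=\varnothing$ intuitionistically and $\Delta^\circ:=\Delta$ classically.

\begin{definition}[The calculus $\ell(T,\Lambda)$]
Proofs are made of finite sequents. A sequent is initial if $\Gamma\cap\Delta\ne\varnothing$. Each logical rule has conclusion $\Gamma\seq\Delta$, with its principal formula in $\Gamma$ (left rule) or in $\Delta$ (right rule). The premisses are as follows, where the last five rows apply only to the extended language.
\[
\small
\begin{array}{l|l|l}
&\text{left rule}&\text{right rule}\\\hline
v:A\to B&\Gamma\seq v:A,\Delta^\circ\ \text{ and }\ \Gamma,v:B\seq\Delta&\Gamma,v:A\seq v:B,\Delta^\circ\\
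v:\Box_iA&\Gamma,w:A\seq\Delta,\ \text{ if }vR_iw\in\Gamma&\Gamma,vR_iu\seq u:A,\Delta^\circ\\
v:\forall XA&\Gamma,v:A[C/X]\seq\Delta&\Gamma\seq v:A[Y/X],\Delta^\circ\\
v:\bot&\text{no premisses}&\text{no rule}\\
v:A_0\land A_1&\Gamma,v:A_0,v:A_1\seq\Delta&\Gamma\seq v:A_k,\Delta^\circ\ \text{ for both }k\\
v:A_0\lor A_1&\Gamma,v:A_k\seq\Delta\ \text{ for both }k&\Gamma\seq v:A_k,\Delta^\circ\ \text{ for one }k\\
v:\Dia_iA&\Gamma,vR_iu,u:A\seq\Delta&\Gamma\seq w:A,\Delta^\circ,\ \text{ if }vR_iw\in\Gamma\\
v:\exists XA&\Gamma,v:A[Y/X]\seq\Delta&\Gamma\seq v:A[C/X],\Delta^\circ
\end{array}
\]
Here $u$ and $Y$ are fresh, and $C$ is any formula of the language. Three further rules have conclusion $\Gamma\seq\Delta$.
\begin{itemize}
\item The \textbf{frame rule} for a clause \eqref{eq:geo} of $T$ applies if $\varphi(\vec v)\subseteq\Gamma$. Its premisses are $\Gamma,\psi_k(\vec v,\vec u_k)\seq\Delta$ for $k<m$, with $\vec u_k$ distinct and fresh.
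\item The \textbf{axiom rule} has the premiss $\Gamma,v:A\seq\Delta$, where $A\in\Lambda$.
\item \textbf{Cut} has the premisses $\Gamma\seq v:A,\Delta^\circ$ and $\Gamma,v:A\seq\Delta$.
\end{itemize}
\end{definition}

Contraction is implicit, and weakening is admissible without cut, by renaming fresh symbols. In setting (c), reading $vR^-w$ as $wRv$ gives the calculi of \cite{BDMP} with their structural rules absorbed.

For possibly infinite sets, write $\Gamma\vdash\Delta$ if some finite subsequent has a cut-free proof. By weakening, this relation is closed under all rules other than cut, provided the fresh symbols do not occur in $\Gamma,\Delta$. A sequent is \textbf{valid} if, at every state of every $(T,\Lambda)$-model, each interpretation of labels and variables that makes $\Gamma$ true makes some member of $\Delta$ true.

\begin{maintheorem}[Cut-free completeness and Hauptsatz]\label{main:cut}
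Fix either language and either base, a geometric theory $T$ and a set $\Lambda$ of sentences.
\begin{enumerate}
\item A possibly infinite sequent $\Gamma\seq\Delta$ is valid if and only if $\Gamma\vdash\Delta$. If the language is negative and $T$ is Horn, validity in constant models suffices.
\item Every sequent provable in $\ell(T,\Lambda)$ has a cut-free proof.
\end{enumerate}
\end{maintheorem}

All rules, including cut, preserve validity, by persistence and \eqref{eq:comp}. It therefore suffices to construct a countermodel whenever $\Gamma\nvdash\Delta$.

\section{Completeness via saturation}\label{sec:sat}

We first turn partial assignments of truth values into models. We then obtain such assignments from unprovable sequents.

\subsection{From semivaluations to models}
\begin{definition}[Semivaluation]\label{def:semi}
A \textbf{semivaluation} consists of a poset $\Omega$ and, for each $a\in\Omega$, nonempty sets $W_a$ of labels and $\V_a$ of variables, a set $\Gamma_a$ of atoms and labelled formulas, and a set $\Delta_a$ of labelled formulas. We require the following.
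\begin{enumerate}[(S1)]
\item $\Gamma_a$ and $\Delta_a$ are disjoint, and they use only labels from $W_a$ and free variables from $\V_a$. The sets $W_a,\V_a,\Gamma_a$ increase with $a$.
\item The atoms of $\Gamma_a$ satisfy $T$ on $W_a$, and $v:A\in\Gamma_a$ for all $v\in W_a$ and $A\in\Lambda$.
\item The conditions below hold. In an instance belonging to a state $c$, the formula $C$ ranges over the formulas \textbf{over} $\V_c$, meaning those with free variables in $\V_c$.
\end{enumerate}
\[
\small
\begin{array}{l|l|l}
&\text{if in }\Gamma_a&\text{if in }\Delta_a\\\hline
v:A\to B&v:A\in\Delta_a\text{ or }v:B\in\Gamma_a&\exists b\ge a\ (v:A\in\Gamma_b,\ v:B\in\Delta_b)\\
v:\Box_iA&w:A\in\Gamma_a\text{ whenever }vR_iw\in\Gamma_a&\exists b\ge a\,\exists w\ (vR_iw\in\Gamma_b,\ w:A\in\Delta_b)\\
v:\forall XA&\forall C\ \ v:A[C/X]\in\Gamma_a&\exists b\ge a\,\exists C\ \ v:A[C/X]\in\Delta_b\\
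v:\bot&\text{impossible}&\text{no condition}\\
v:A_0\land A_1&v:A_k\in\Gamma_a\text{ for both }k&v:A_k\in\Delta_a\text{ for some }k\\
v:A_0\lor A_1&v:A_k\in\Gamma_a\text{ for some }k&v:A_k\in\Delta_a\text{ for both }k\\
v:\Dia_iA&\exists w\ (vR_iw\in\Gamma_a,\ w:A\in\Gamma_a)&w:A\in\Delta_a\text{ whenever }vR_iw\in\Gamma_a\\
v:\exists XA&\exists C\ \ v:A[C/X]\in\Gamma_a&\forall C\ \ v:A[C/X]\in\Delta_a
\end{array}
\]
As before, the last five rows concern only the extended language.
\end{definition}

\begin{lemma}[Possible values]\label{lem:values}
Every semivaluation yields a $(T,\Lambda)$-model with states $\Omega$ and worlds $W_a$, and an assignment, such that at each $a$ all of $\Gamma_a$ is true and all of $\Delta_a$ is false. If $W_a$ and $\V_a$ do not depend on $a$, the model is constant.
\end{lemma}
\begin{proof}
Let $R_i^a$ be given by the atoms of $\Gamma_a$. Call a predicate $V$ a \emph{value} of $C$ if, at every $a$ such that $C$ is over $\V_a$,
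\[
v:C\in\Gamma_a\implies v\in V^a,\qquad v:C\in\Delta_a\implies v\notin V^a .
\]
By (S1), each $C$ has the value $\lfloor C\rfloor$ given by $\lfloor C\rfloor^a:=\{v\mid v:C\in\Gamma_a\}$. Let $\D_a$ consist of all values of formulas over $\V_a$.

Let $A(\vec X)$ have all its free variables displayed, let $\vec C$ be over $\V_a$, and let $\vec V$ be values of $\vec C$. We claim that
\begin{equation}\label{eq:compat}
v:A(\vec C)\in\Gamma_a\implies a,v\vDash A(\vec V),\qquad
v:A(\vec C)\in\Delta_a\implies a,v\nvDash A(\vec V).
\end{equation}
We use induction on $A(\vec X)$, for all $a,\vec C,\vec V$ at once. For a variable, the claim is the definition of a value. For a connective or modality, apply its row in (S3) and the induction hypothesis. For $\to$ and $\Box_i$ in $\Gamma_a$, apply the row at every $b\ge a$, using $\Gamma_a\subseteq\Gamma_b$.

Let $A=\forall YB(Y,\vec X)$. Suppose $v:A(\vec C)\in\Gamma_a$, and take $b\ge a$ and $V\in\D_b$. Then $V$ is a value of some $C$ over $\V_b$, and $v:B(C,\vec C)\in\Gamma_b$. The induction hypothesis for $B$ gives $b,v\vDash B(V,\vec V)$. If instead $v:A(\vec C)\in\Delta_a$, then $v:B(C,\vec C)\in\Delta_b$ for some $b\ge a$ and $C$. Hence $b,v\nvDash B(\lfloor C\rfloor,\vec V)$. The case of $\exists$ is dual, with $b=a$. This proves \eqref{eq:compat}.

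For \eqref{eq:comp}, take a sentence $A(\vec V)$ in which all displayed parameters occur. Suppose they are values of $\vec C$ over $\V_a$, and put $C:=A(\vec C)$. The states $b$ such that $C$ is over $\V_b$ form an upward closed set containing $a$, and at these states $\vec C$ is over $\V_b$ too. At such states put $V^b:=\{v\mid b,v\vDash A(\vec V)\}$, and elsewhere put $V^b:=\varnothing$. Then $V$ is a predicate, and it is a value of $C$ by \eqref{eq:compat}. Thus $V\in\D_a$. If the vocabulary is constant, so is $\D_a$, and this $V$ works at all states.

Finally, assign $\lfloor X\rfloor$ to each $X$, and apply \eqref{eq:compat} and (S2).
\end{proof}

\subsection{From unprovable sequents to semivaluations}
\begin{proof}[Proof of Main Theorem~\ref{main:cut}]
Suppose $\Gamma_0\nvdash\Delta_0$. After an injective renaming, infinitely many labels and variables are unused. By Lemma~\ref{lem:values}, it suffices to find a semivaluation with $\Gamma_0\subseteq\Gamma_a$ and $\Delta_0\subseteq\Delta_a$ for some $a$.

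A \emph{task} specifies an application of a rule other than cut, apart from its context and its fresh symbols. There are countably many tasks.

\smallskip
\emph{The classical case.} List the tasks so that each occurs infinitely often. Starting from $\Gamma_0\seq\Delta_0$, apply each task in turn when it is applicable, and pass to an unprovable premiss. Each step uses finitely many symbols, so fresh ones remain available. The sequents increase, and their union is unprovable because proofs are finite. Its two sides are therefore disjoint. Every task applicable to the union was eventually performed, which gives (S2) and (S3). So the union is a one-state semivaluation over all labels and variables.

\smallskip
\emph{The intuitionistic case.} Consider triples $a=(W_a,\V_a,\Gamma_a)$, where $W_a$ and $\V_a$ are nonempty with infinite complements, and $\Gamma_a$ uses only these symbols. Put
\[
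\Delta_a:=\{v:A\mid v\in W_a,\ A\text{ over }\V_a,\ \Gamma_a\nvdash v:A\}.
\]
Call $a$ \emph{saturated} if it satisfies (S2) and the $\Gamma_a$ column of (S3).

We claim that whenever $\Gamma\nvdash w:C$, and this sequent omits infinitely many labels and variables, some saturated $b$ has $\Gamma\subseteq\Gamma_b$ and $w:C\in\Delta_b$. For $W_b$ and $\V_b$ we may take any sets with infinite complements that contain the symbols of the sequent and infinitely many others.

To see this, list the left, frame and axiom tasks over $W_b,\V_b$, each infinitely often. Perform them as above, keeping the succedent $w:C$ and choosing fresh symbols within $W_b,\V_b$. There is one change. The task for $v:A\to B$ is performed only if the current context $\Gamma'$ satisfies $\Gamma'\vdash v:A$, and it then adds $v:B$. This preserves unprovability, by the left rule for $\to$. Let $\Gamma_b$ be the union. If $v:A\to B\in\Gamma_b$ and $v:A\notin\Delta_b$, then $v:A$ is provable from some stage onwards, so $v:B\in\Gamma_b$. The other conditions follow as in the classical case. This proves the claim.

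Let $\Omega$ be the set of saturated triples, ordered by componentwise inclusion. Initial sequents give $\Gamma_a\cap\Delta_a=\varnothing$. The $\Delta_a$ conditions for $\land,\lor,\Dia_i,\exists$ are the contrapositives of the right rules. For $\to,\Box_i,\forall$, choose $u\notin W_a$ and $Y\notin\V_a$. The right rules give, respectively,
\begin{equation}\label{eq:right}
\Gamma_a,v:A\nvdash v:B,\qquad\Gamma_a,vR_iu\nvdash u:A,\qquad\Gamma_a\nvdash v:A[Y/X].
\end{equation}
The claim, with $W_b\supseteq W_a$ and $\V_b\supseteq\V_a$, supplies the required $b\ge a$. Applied to $\Gamma_0\nvdash\Delta_0$, it also supplies the state that refutes this sequent.

\smallskip
\emph{Constant models.} Stay with the intuitionistic base, and let the language be negative and $T$ Horn. The tasks in the claim now involve neither choices nor fresh symbols, and an applicable task remains applicable as the context grows. So for each finite $\Phi$, the set $\Gamma_0\cup\Phi$ has a least extension $\overline\Phi$ closed under these tasks over \emph{all} labels and variables. Each step preserves unprovability of every succedent. Hence
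\[
\overline\Phi\vdash w:C\iff\Gamma_0\cup\Phi\vdash w:C .
\]
Take the sets $\overline\Phi$, ordered by inclusion, as the $\Gamma_a$. Give every state the whole vocabulary, and define $\Delta_a$ as before. To verify the $\Delta_a$ column at $\overline\Phi$, use \eqref{eq:right} with $\Gamma_0\cup\Phi$ in place of $\Gamma_a$, choosing $u,Y$ fresh for that set and for the formula in question. Then close the resulting context. The state $\overline\varnothing$ refutes $\Gamma_0\seq\Delta_0$, and the model is constant by Lemma~\ref{lem:values}.
\end{proof}

\section{Translating labelled proofs into axiomatic proofs}\label{sec:sim}

Fix a system $\HH=\HH(T,\Lambda)$ from Definition~\ref{def:H}. Frame rules destroy the tree shape of sequents, so we do not translate sequents one by one. Instead we show that every image of a provable sequent in a tree is derivable in $\HH$.

\subsection{Auxiliary diamonds}
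Definition~\ref{def:tree} needs diamonds, which setting (b) lacks. For this section only, in setting (b), put $\Dia_iA:=\top$ intuitionistically and $\Dia_iA:=\lnot\Box_i\lnot A$ classically. (Compare \cite{GSC} on the weakness of $(\mathsf I)$ without $(\mathsf N_\bot)$.)

In all settings $\HH$ now proves $(\mathsf D)$ and $(\mathsf I)$, and classically it proves $(\mathsf N_\bot)$. In setting (b) it also proves the pairs of the clauses of $T$. The first member is equivalent to the chain axiom. The second is trivial intuitionistically, and is the dual of the first classically. In setting (c) the pairs are \eqref{eq:adj}.

\subsection{Derivability in a tree}
Write $\Sigma\Vdash_\tr w:C$ if $\HH$ proves $[\tr;\Sigma\seq w:C]$. We omit $\tr$ when it is clear.

The \textbf{long form} of this formula has $L(v_k)$ in place of each $L_k$. The two forms are provably equivalent. Indeed, $(\mathsf I)$ shows that $\Dia L\to\Box(L\to E)$ is equivalent to $\Box(L\to E)$, and this removes the extra conjuncts one at a time. From the long form we obtain, for each node $v$ and each edge $vR_iu$,
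\begin{equation}\label{eq:long}
\Sigma\Vdash v:L(v),\qquad\quad\Sigma\Vdash u:C\iff\Sigma\Vdash v:\Box_i(L(u)\to C).
\end{equation}

\begin{lemma}[Reasoning at a node]\label{lem:local}\leavevmode
\begin{enumerate}
\item If $w:A\in\Sigma$, then $\Sigma\Vdash w:A$.
\item If $\HH\vdash A_1\to\dots\to A_n\to B$, with $n\ge0$, and $\Sigma\Vdash w:A_k$ for all $k$, then $\Sigma\Vdash w:B$.
\item If $\Sigma,w:A\Vdash w:B$, then $\Sigma\Vdash w:A\to B$.
\item If $\Sigma\Vdash w:A$ and $Y$ is not free in $\Sigma$, then $\Sigma\Vdash w:\forall YA$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1)--(3), apply necessitation and distribution along the path to $w$. In (3), the assumption $w:A$ only adds a conjunct to $L_n$. For (4), generalise, and move $\forall Y$ inwards, passing each box by the Barcan scheme.
\end{proof}

Given $\tr$ and $\Sigma$, call an atom $vR_iu$ on the nodes of $\tr$ \textbf{usable} if, for all $A$,
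\[
\Sigma\Vdash v:\Box_iA\implies\Sigma\Vdash u:A,\qquad\Sigma\Vdash u:A\implies\Sigma\Vdash v:\Dia_iA .
\]
Every edge of $\tr$ is usable. The first implication follows from \eqref{eq:long} and $\Box_iA\to\Box_i(L(u)\to A)$. The second follows from \eqref{eq:long} and $(\mathsf D)$, since $\Dia_iL(u)$ is a conjunct of $L(v)$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $h$ map the nodes of $\tr'$ to nodes of $\tr$, sending edges to usable atoms. Suppose $\Sigma\Vdash_\tr h(x):A$ for all $x:A\in\Sigma'$. Then $\Sigma'\Vdash_{\tr'}w:C$ implies $\Sigma\Vdash_\tr h(w):C$.
\end{lemma}
\begin{proof}
Let $L'$ be computed from $\tr'$ and $\Sigma'$. By induction from the leaves, $\Sigma\Vdash h(x):L'(x)$ for every $x$. This uses Lemma~\ref{lem:local}(2) and the second half of usability. The long form of $[\tr';\Sigma'\seq w:C]$ is a theorem, so it is derivable at the image of the root. Now follow the path to $w$. Discharge each antecedent $L'(x)$ by modus ponens, and each box by the first half of usability.
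\end{proof}

\begin{corollary}\label{cor:transfer}
The relation $\Vdash$ admits weakening. It admits cut: if $\Sigma\Vdash v:A$ and $\Sigma,v:A\Vdash w:C$, then $\Sigma\Vdash w:C$. Moreover, every atom of $\Cl(\tr)$ is usable.
\end{corollary}
\begin{proof}
For weakening and cut, let $h$ be the identity. Next, suppose $\HH$ proves the pair of $\tr'\to xR_jy$, and $h$ sends the edges of $\tr'$ to usable atoms. Applying Lemma~\ref{lem:transfer} to the substitution instances of the pair shows that $h(x)R_jh(y)$ is usable. If $T$ consists of tree clauses, the usable atoms are therefore closed under $T$. Otherwise, apply this observation to each clause $\tr\to\alpha$ with $\alpha\in\Cl(\tr)$, with $h$ the identity.
\end{proof}

\begin{lemma}[Assumptions at another node]\label{lem:remote}
Given $\tr,\Sigma,v$ and $w:C$, there are a node $m$, a formula $E$, and a context $M(\cdot)$ whose hole lies under conjunctions and diamonds only, such that for all $A$,
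\[
\Sigma,v:A\Vdash w:C\iff\Sigma\Vdash m:M(A)\to E .
\]
The free variables of $M$ and $E$ are among those of $\Sigma$ and $C$.
\end{lemma}
\begin{proof}
Let $m$ be the last common node of the paths from the root to $v$ and to $w$. Repeated use of \eqref{eq:long} replaces the goal $w:C$ by an equivalent goal $m:E$. The formula $E$ involves only subtrees that do not contain $v$, so it is unaffected by adding $v:A$.

Let $M(A)$ be $L(m)$ computed with the extra conjunct $A$ at $v$. In $[\tr;\Sigma\seq m:E]$, adding $v:A$ changes only the last antecedent, from $L(m)$ to $M(A)$. Since $\HH\vdash M(A)\to L(m)$, the result is equivalent to $[\tr;\Sigma\seq m:M(A)\to E]$.
\end{proof}

\subsection{Axiomatic soundness}
\begin{theorem}[Simulation]\label{thm:sim}
Let $\ell(T,\Lambda)$ prove $\Gamma\seq\Delta$. Let $h$ map all labels to nodes of a tree $\tr$, sending the atoms of $\Gamma$ into $\Cl(\tr)$. Put $h\Gamma:=\{h(v):A\mid v:A\in\Gamma\}$.
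\begin{enumerate}
\item Intuitionistically, if $\Delta=\{w:C\}$, then $h\Gamma\Vdash h(w):C$.
\item Classically, $h\Gamma\cup\{h(v):\lnot A\mid v:A\in\Delta\}\Vdash x:\bot$ for every node $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We use induction on the proof, for all $\tr$ and $h$ at once.
\begin{itemize}
\item Initial sequents and the right rules for $\to,\forall,\land,\lor,\exists$ follow from Lemma~\ref{lem:local}.
\item Cut, the axiom rule, and the left rules for $\to,\forall,\land$ follow from Lemma~\ref{lem:local} and cut for $\Vdash$.
\item The left rule for $\Box_i$ and the right rule for $\Dia_i$ also use the fact that $h(v)R_ih(w)\in\Cl(\tr)$ is usable.
\item The atom added by a frame rule is sent into $\Cl(\tr)$, so the induction hypothesis applies unchanged.
\item For the right rule for $\Box_i$ and the left rule for $\Dia_i$, attach a new leaf to $h(v)$ by an $R_i$-edge, and send the fresh label to it. The closure only grows, so the induction hypothesis applies. In the first case it gives the desired formula with $\Box_i(\top\to A)$ in place of $\Box_iA$. In the second case the leaf contributes the conjunct $\Dia_iA$ at $h(v)$, which is already present.
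\item For the left rules for $\bot,\lor,\exists$, use Lemma~\ref{lem:remote}. By induction on $M$, the diamond axioms give
\begin{gather*}
M(\bot)\to\bot,\qquad M(A\lor B)\to M(A)\lor M(B),\\
M(\exists YA)\to\exists YM(A)\quad(Y\text{ not free in }M).
\end{gather*}
Apply Lemma~\ref{lem:local}(2) and (4) at $m$, and then Lemma~\ref{lem:remote} in reverse.
\end{itemize}

(2) Classically $(\mathsf N_\bot)$ is available in every setting. By Lemma~\ref{lem:remote} and cut, a set that derives $\bot$ at one node derives every formula at every node. Call such a set inconsistent. By Lemma~\ref{lem:local} and double negation, $\Sigma,x:\lnot B$ is inconsistent if and only if $\Sigma\Vdash x:B$.

Now repeat the induction, keeping the negated images of $\Delta$ in the context. A premiss with an additional succedent $v:B$ yields derivability of $h(v):B$. For a right rule, the corresponding step of (1) derives the principal formula, whose negation is in the context. Initial sequents are treated in the same way. For all other rules, use the step of (1) with $\bot$ at the root as the goal.
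\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:ax}]
Soundness is Proposition~\ref{prop:sound}. Suppose $\Theta\vDash A$; in settings (b) and (c) we need this only for constant models. By Main Theorem~\ref{main:cut}, some sequent $v:B_1,\dots,v:B_n\seq v:A$ with $B_k\in\Theta$ is provable. Apply Theorem~\ref{thm:sim} to the one-node tree.
\end{proof}

\section{The strength of the backward modalities}\label{sec:cons}

Every relation has a converse, so forward and tense models have the same frames. They differ in that a tense model must satisfy \eqref{eq:comp} for more formulas. We begin with the formula singled out in \cite[Section~8.2]{BDMP}, where a $\bBox$-free proof is asked for.

\begin{example}
The $\IKt$ theorem $\lnot\lnot\Box\bot\to\Box\bot$ has no intuitionistic proof in the negative forward language. Take states $a<b$, worlds $r,w$, and the single edge $rRw$ at both states. Admit the predicates with $w\in V^b$. Every negative forward formula holds at $(b,w)$, so this is a model, and $\forall XX$ holds only at $(b,w)$. Thus $\Box\bot$ holds at $(b,r)$ and fails at $(a,r)$, while $\lnot\lnot\Box\bot$ holds at $(a,r)$.
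\end{example}

This example disappears classically, and also with native $\bot$ and $\Dia$. The next theorem survives both changes.

\begin{maintheorem}[No repair of bounded depth]\label{main:depth}
For every $d\ge1$ there is a sentence $A_d$ of depth $d+2$, using only $\to,\Box,\forall$, with the following properties.
\begin{enumerate}
\item $\IKt\vdash A_d$.
\item $A_d$ fails in a classical model for the extended forward language which validates every forward sentence of depth at most $d$ that is valid in all standard models.
\end{enumerate}
Hence the $\bBox$-free fragments of $\IKt$ and $\Kt$ cannot be axiomatised over the corresponding forward systems by any set of sentences of bounded depth.
\end{maintheorem}

In particular, every proof of $A_d$ in the calculi of \cite{BDMP}, with or without cut, contains $\bBox$.

Let $T$ be a set of conditions on $R$. Say that tense is \textbf{conservative over $T$} if, for the extended languages, every forward formula valid in all tense $T$-models is valid in all forward $T$-models. For the conditions below, Main Theorems~\ref{main:ax} and~\ref{main:cut} show that this is also conservativity of the Hilbert systems and of the calculi. (In the Hilbert systems, seriality is expressed by putting $\Dia\top$ in $\Lambda$.)

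\begin{maintheorem}[The modal cube]\label{main:cube}
Let $T$ be any set of conditions among seriality, reflexivity, transitivity, symmetry and Euclideanness.
\begin{enumerate}
\item Intuitionistically, tense is conservative over $T$ if and only if $T$ implies symmetry.
\item Classically, tense is conservative over $T$ if and only if $T$ implies symmetry or $T$ implies Euclideanness.
\end{enumerate}
\end{maintheorem}

\subsection{An induction principle}
A world may describe a set of its descendants that is not admissible, since the descendants cannot look back. Tense comprehension extends induction to such sets.

For formulas $F(X),G(X),S(X)$, define
\begin{align*}
\mathrm{Tr}&:=\forall X\big(F(X)\to F(S(X))\big),\\
\mathrm{Wf}&:=\forall X\big(F(S(X)\to X)\to F(X)\big),\\
\mathrm{Pr}&:=\forall Y\Big(\forall X\big(G(X)\to F(Y\to S(X))\big)\to\forall X\big(G(X)\to F(Y\to X)\big)\Big),\\
\mathrm{Ind}(F,G,S)&:=\mathrm{Tr}\to\mathrm{Pr}\to\mathrm{Wf}\to\forall X\big(G(X)\to F(X)\big).
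\end{align*}
Informally, $F$ ranges over an ordered set, $S$ over smaller elements, and $G$ over the marked elements. Then $\mathrm{Wf}$ is induction for admissible sets, and $\mathrm{Pr}$ says that being marked is progressive. The conclusion says that everything is marked.

Call $F$ \textbf{normal} if $F(A\to B)\to F(A)\to F(B)$ is always provable, and $F(A)$ is provable whenever $A$ is. A \textbf{left adjoint} of $F$ is a formula $F^*(X)$ such that $A\to F(B)$ is provable exactly when $F^*(A)\to B$ is.

\begin{lemma}[Induction]\label{lem:ind}
Work in $\IKt$ or in the extended tense system. If $F$ and $S$ are normal and $F$ has a left adjoint, then $\mathrm{Ind}(F,G,S)$ is provable.
\end{lemma}
\begin{proof}
Put $\varphi:=\mathrm{Tr}\land\mathrm{Pr}$ and $J:=\forall X\big(F^*(\varphi\land G(X))\to X\big)$. We derive:
\[
\begin{array}{lll}
1.&F^*(\varphi\land G(X))\to J\to X&\text{by comprehension}\\
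2.&\varphi\land G(X)\to F(J\to X)&\text{by adjunction}\\
3.&\varphi\land G(X)\to F(S(J)\to S(X))&\text{by $\mathrm{Tr}$ and normality}\\
4.&\varphi\to\forall X\big(G(X)\to F(S(J)\to S(X))\big)&\text{by generalisation}\\
5.&\varphi\land G(X)\to F(S(J)\to X)&\text{by $\mathrm{Pr}$, with }Y:=S(J)\\
6.&F^*(\varphi\land G(X))\to S(J)\to X&\text{by adjunction}\\
7.&S(J)\to J&\text{by generalisation}\\
8.&\mathrm{Wf}\to F(J)&\text{by normality, with }X:=J\\
9.&\varphi\to\mathrm{Wf}\to G(X)\to F(X)&\text{by 2, 8 and normality.}
\end{array}
\]
Generalising over $X$ completes the proof.
\end{proof}

\subsection{Classical countermodels}
Take the ultrapower of the two-sorted structure $(\omega,\mathcal P(\omega),<,\in)$ by a nonprincipal ultrafilter on $\omega$. Write $\NN$ for its first sort, and call the sets in its second sort \textbf{internal}. We use the following consequences of \L o\'s's theorem.
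\begin{itemize}
\item Every subset of $\NN$ definable with parameters in the ultrapower is internal.
\item Every nonempty internal set has a least element.
\item Every subset of $\omega$ is the intersection of $\omega$ with an internal set.
\item Every nonstandard $n$ has a nonstandard predecessor $n-1$.
\end{itemize}

A \textbf{model over $\NN$} is a classical structure whose set $W$ of worlds consists of $\NN$ and finitely many other worlds. The successors of $n\in\NN$ are either the $m<n$ for every $n$, or the $m\le n$ for every $n$. A set is admissible if its intersection with $\NN$ is internal. Such a structure is a model for the extended forward language. Indeed, no edge leaves $\NN$, so the extension on $\NN$ of a forward formula is definable in the ultrapower.

\begin{lemma}[Failure of induction]\label{lem:fail}
Suppose that, in a model over $\NN$, the following hold for a world $r$ and all admissible $V$:
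\begin{itemize}
\item $r\vDash F(V)$ if and only if $\NN\subseteq V$;
\item for $n\in\NN$, $n\vDash S(V)$ if and only if every $m<n$ lies in $V$;
\item $r\vDash G(V)$ implies $\omega\subseteq V$;
\item $r\vDash G(W\setminus\{n\})$ for every nonstandard $n$.
\end{itemize}
Then $\mathrm{Ind}(F,G,S)$ fails at $r$.
\end{lemma}
\begin{proof}
Clearly $\mathrm{Tr}$ holds at $r$, and $\mathrm{Wf}$ holds by the least element principle. For $\mathrm{Pr}$, let $Y$ be admissible. If $Y$ contains a nonstandard $n$, then $X:=W\setminus\{n-1\}$ refutes the antecedent. Otherwise $Y\cap\NN\subseteq\omega$, and the consequent holds. Finally, for nonstandard $n$, the set $W\setminus\{n\}$ satisfies $G$ but not $F$ at $r$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:depth}]
Let $A_d:=\mathrm{Ind}(\Box^{d+1}X,\Box^dX,\Box X)$. It has depth $d+2$. By \eqref{eq:adj}, $\bDia^{d+1}$ is left adjoint to $\Box^{d+1}$, so Lemma~\ref{lem:ind} gives (1).

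For (2), take the model over $\NN$, with strict order, whose other worlds form two paths
\[
r=p_0\,R\,p_1\,R\cdots R\,p_{d-1},\qquad r=q_0\,R\,q_1\,R\cdots R\,q_d .
\]
Let $p_{d-1}$ see every element of $\omega$, and let $q_d$ see every element of $\NN$. There are no other edges. The worlds reached from $r$ in exactly $d$ steps form $\omega\cup\{q_d\}$. Those reached in exactly $d+1$ steps form $\NN$. By Lemma~\ref{lem:fail}, $A_d$ fails at $r$.

Let $B$ be a forward sentence of depth at most $d$ that is valid in all standard models. Its truth at a world is unchanged if we restrict the frame and the admissible sets to any subset containing all worlds within $d$ steps. There are three cases.
\begin{itemize}
\item At $r$, restrict to the two paths together with $\omega$. Every subset is the restriction of an admissible set, so the restricted model is standard.
\item At $p_k$ with $k\ge1$, the same restriction works.
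\item At any other world, restrict to $\{q_1,\dots,q_d\}\cup\NN$. This is the ultrapower of the standard model on $\{q_1,\dots,q_d\}\cup\omega$. Validity of $B$ is a first-order property of the two-sorted structure, so \L o\'s's theorem applies.
\end{itemize}
Thus $B$ holds everywhere. The last assertion follows by soundness, since all theorems of $\Kt$ are valid in standard models.
\end{proof}

\begin{proposition}[Partial orders]\label{prop:po}
Some forward formula is valid in all tense models but fails in a classical forward model whose relation is a partial order.
\end{proposition}
\begin{proof}
With free variables $N,P$, put
\begin{gather*}
F(X):=\Box(N\to X),\qquad G(X):=\Box(P\to\Box(N\to X)),\\
S(X):=\forall Z(Z\to\Box(\lnot Z\to X)).
\end{gather*}
Both $F$ and $S$ are normal, and $N\land\bDia X$ is left adjoint to $F$. By Lemma~\ref{lem:ind}, $\mathrm{Ind}(F,G,S)$ is valid in all tense models.

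Take the model over $\NN$, with reflexive order, that has two other worlds $r,p$. Let $r$ see every world, and let $p$ see itself and $\omega$. This relation is a partial order. Assign $\NN$ to $N$ and $\{p\}$ to $P$. Singletons are admissible, so $S$ ranges over the successors other than the current world. Lemma~\ref{lem:fail} now applies at $r$.
\end{proof}

\subsection{Euclidean frames: the intuitionistic case}
In a Euclidean frame the successors of a world all see one another, so the relation supplies no order for induction. Intuitionistically we can use the order of the states instead. The operator $S$ below is the coderivative familiar from the modalised Heyting calculus \cite{Esa}.

\begin{proposition}\label{prop:inteuc}
Some forward formula of depth $1$ is valid in all tense models but fails in a serial, transitive and Euclidean forward model.
\end{proposition}
\begin{proof}
Put
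\begin{gather*}
S(Z):=\forall Y\big(Y\lor(Y\to Z)\big),\qquad\mathrm{Lb}:=\forall Z\big((S(Z)\to Z)\to Z\big),\\
Q:=\forall Y\big(\Dia Y\lor(\Box Y\to X)\big),\qquad B:=(Q\to X)\to X .
\end{gather*}
The formula is $\Dia\mathrm{Lb}\to B$. In the extended tense system, with $J:=\bBox B$, we derive:
\[
\begin{array}{ll}
\Dia S(J)\to\Dia Y\lor\Dia(Y\to J)&\text{by $(\mathsf D)$ and $(\mathsf N_\lor)$}\\
\Dia S(J)\to\Dia Y\lor(\Box Y\to B)&\text{by $(\mathsf D)$ and }\Dia\bBox B\to B\\
\Dia S(J)\to(Q\to X)\to Q&\text{by definition of $B$, generalising }Y\\
\Dia S(J)\to B&\text{by propositional reasoning}\\
S(J)\to J&\text{by adjunction}\\
\mathrm{Lb}\to J&\text{with }Z:=J\\
\Dia\mathrm{Lb}\to B&\text{by adjunction.}
\end{array}
\]

For the countermodel, take $\NN$ as the set of states, with smaller numbers being later. At every state the worlds are $r,w$, and the edges are $rRw$ and $wRw$. This frame is serial, transitive and Euclidean. A predicate amounts to two initial segments $V_r,V_w$ of $\NN$, recording where it holds at each world. Admit it if $V_w$ is internal. The truth of a forward formula at $w$ is definable in the ultrapower, so this is a constant forward model.

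We check that $\mathrm{Lb}$ holds at $w$ in every state. Suppose an admissible $Z$ fails at $(k,w)$, and let $n\le k$ be the least number outside $Z_w$. For $m\le n$ and admissible $Y$, either $m\in Y_w$, or $Y_w\subseteq[0,m)\subseteq Z_w$. Hence $S(Z)$ holds at $(n,w)$, and $S(Z)\to Z$ fails at $(k,w)$, as required. So $\Dia\mathrm{Lb}$ holds at $r$ in every state.

Now let $X_r:=\omega$ and $X_w:=\varnothing$. For nonstandard $n$, choose $Y$ with $Y_w=[0,n)$. Then $\Dia Y$ fails at $(n,r)$. So does $\Box Y\to X$, as witnessed by the state $n-1$. Thus at $r$ the formula $Q$ fails in every nonstandard state, while $X$ holds in every standard state. It follows that $Q\to X$ always holds at $r$. Hence $B$ fails at $(n,r)$ for nonstandard $n$.
\end{proof}

\subsection{Euclidean frames: the classical case}
Here we obtain tense comprehension from a permutation model in the style of Fraenkel and Mostowski.

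\begin{proposition}\label{prop:cleuc}
Let $T$ be as in Main Theorem~\ref{main:cube}, and let it contain Euclideanness. Then tense is classically conservative over $T$.
\end{proposition}
\begin{proof}
Let a forward formula fail at $r$ in a classical forward $T$-model. By the L\"owenheim--Skolem theorem, we may assume that there are countably many worlds and admissible sets. We may also restrict to the worlds reachable from $r$.

Let $U$ be the set of successors of $r$, and $C$ the set of successors of members of $U$. By Euclideanness, $U\subseteq C$, the relation is total on $C$, and no edge leaves $C$. So the set of worlds is $W=\{r\}\cup C$. If $r\in C$, the relation is symmetric and we already have a tense model. Assume $r\notin C$.

Suppose first that $\{r\}$ is not admissible. Then $C$ is nonempty and not admissible. For admissible $V$, the extension of $\Box V$ is admissible and contains all or none of $C$, so it is $W$ or $\varnothing$. It is $W$ exactly when $C\subseteq V$, that is, when $V=W$. Replacing $R$ by $W\times W$ therefore changes no truth values, and it gives a tense $T$-model.

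Suppose now that $\{r\}$ is admissible, and let $\BB$ be the Boolean algebra of admissible subsets of $C$. Then $V$ is admissible if and only if $V\cap C\in\BB$. Identifying points of $C$ that $\BB$ does not separate changes no truth values, so assume that $\BB$ separates points. The set
\[
C_0:=\{x\in C\mid\{x\}\in\BB\}
\]
belongs to $\BB$, since it is defined on $C$ by $\exists X(X\land\forall Y(Y\to\Box(X\to Y)))$.

Let $\mathrm{Aut}$ be the group of permutations of $C$ that map $\BB$ onto itself. An object on which $\mathrm{Aut}$ acts is \emph{finitely supported} if, for some finite $\BB_0\subseteq\BB$, it is fixed by every permutation that maps each member of $\BB_0$ onto itself.

\smallskip
\emph{Claim: every finitely supported subset of $C$ belongs to $\BB$.} Let $E$ be a cell of the finite partition generated by $\BB_0\cup\{C_0\}$, and let $x,y\in E$. It suffices to find a member of $\mathrm{Aut}$ that sends $x$ to $y$ and is the identity outside $E$. A set supported by $\BB_0$ is then a union of cells.

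If $E\subseteq C_0$, use the transposition. Otherwise $E$ is disjoint from $C_0$, so every nonempty member of $\BB$ inside $E$ splits into two nonempty members of $\BB$. We go back and forth between two matched finite partitions of $E$ into members of $\BB$, with one marked point in each block. Start with the single block $E$, marked by $x$ on one side and by $y$ on the other. A step splits a block in two and marks a point in the part without a mark. Any such step can be matched on the other side. By countability and separation, we can arrange that on both sides every point is eventually marked, and every member of $\BB$ inside $E$ is eventually a union of blocks. The matching of marks is then a permutation of $E$ that maps each block onto its partner. Extended by the identity, it proves the claim.

\smallskip
Form a new frame from the cluster $C$ by adding a world $r_{U'}$ for each $U'$ in the $\mathrm{Aut}$-orbit of $U$. The successors of $r_{U'}$ are the members of $U'$. This frame is Euclidean. It is serial if the old frame was, since then $U\ne\varnothing$. It is transitive if the old frame was, since then $U=C$. The old frame was not reflexive, and it was symmetric only if $C=\varnothing$, in which case nothing has changed. So the new frame satisfies $T$.

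Admit the finitely supported sets of worlds. The group $\mathrm{Aut}$ acts by automorphisms of the frame and preserves this family. Hence the extension of a tense formula is fixed by every permutation that fixes its parameters, and so is finitely supported. We therefore have a tense model.

By the claim, each admissible set meets $C$ in a member of $\BB$. Conversely, each member of $\BB$ is admissible, both alone and together with all the new worlds. So the restriction of the new model to $\{r_U\}\cup C$ is isomorphic to the old model. No edge leaves this set, and the given formula fails at $r_U$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:cube}]
If $T$ implies symmetry, the backward modalities coincide with the forward ones. Every forward $T$-model is then a tense model, and tense is conservative over either base.

Suppose $T$ does not imply symmetry. If $T$ does not contain Euclideanness, it holds in all partial orders. It then does not imply Euclideanness, and Proposition~\ref{prop:po} refutes conservativity over both bases. If $T$ contains Euclideanness, it cannot contain reflexivity, since the two together imply symmetry. Then conservativity fails intuitionistically by Proposition~\ref{prop:inteuc}, and holds classically by Proposition~\ref{prop:cleuc}.
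\end{proof}

\section{Conclusions}\label{sec:concl}

Completeness and cut-admissibility for second-order modal logic do not depend on the backward modalities. Adding those modalities nevertheless produces new forward theorems, because it makes more predicates available for induction.

Two problems remain open. First, we have no explicit forward axiomatisation of the $\bBox$-free fragments of $\IKt$ and $\Kt$. Main Theorem~\ref{main:depth} rules out finitely many additional sentences. It does not rule out finitely many schemes which, like the Barcan scheme, have instances of unbounded depth. Second, our calculi cover all geometric theories, but our Hilbert systems cover only the settings of Definition~\ref{def:H}. In particular, we have not axiomatised arbitrary Horn classes in the negative language.

\begin{thebibliography}{BDMP26}

\bibitem[BDMP26]{BDMP} J.~Becker, A.~Das, S.~Marin and P.~Padhiar. The proof theory and semantics of second-order (intuitionistic) tense logic. arXiv:2602.06253, 2026.

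\bibitem[DL24]{DL} Y.~Ding and Y.~Li. Some general completeness results for propositionally quantified modal logics. \emph{Review of Symbolic Logic}, 2024.

\bibitem[Esa06]{Esa} L.~Esakia. The modalized Heyting calculus: a conservative modal extension of the intuitionistic logic. \emph{Journal of Applied Non-Classical Logics} 16, 2006.

\bibitem[GSC25]{GSC} J.~de Groot, I.~Shillito and R.~Clouston. Semantical analysis of intuitionistic modal logics between CK and IK. In \emph{LICS}, 2025.

\bibitem[Her05]{Her} O.~Hermant. Semantic cut elimination in the intuitionistic sequent calculus. In \emph{TLCA}, 2005.

\bibitem[HL19]{HL} W.~H. Holliday and T.~Litak. Complete additivity and modal incompleteness. \emph{Review of Symbolic Logic} 12, 2019. arXiv:1809.07542.

\bibitem[Hug90]{Hug} G.~E. Hughes. Every world can see a reflexive world. \emph{Studia Logica} 49, 1990.

\bibitem[Lyo21]{Lyo} T.~S. Lyon. A framework for intuitionistic grammar logics. arXiv:2110.00798, 2021.

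\bibitem[Neg05]{Neg} S.~Negri. Proof analysis in modal logic. \emph{Journal of Philosophical Logic} 34, 2005.

\bibitem[Pra68]{Pra} D.~Prawitz. Hauptsatz for higher order logic. \emph{Journal of Symbolic Logic} 33, 1968.

\bibitem[Sch60]{Sch} K.~Sch\"utte. Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic} 25, 1960.

\bibitem[Sim94]{Sim} A.~K. Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.

\bibitem[Tak67]{Tak} M.~Takahashi. A proof of cut-elimination theorem in simple type-theory. \emph{Journal of the Mathematical Society of Japan} 19, 1967.

\end{thebibliography}
\end{document}
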